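# The sharp density of small gaps between consecutive values of a multiplicative function

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb T$ be the unit circle, $e(z)=e^{2\pi iz}$, and $\|z\|$ the distance from $z$ to $\mathbb Z$. For $f:\mathbb N\to\mathbb T$ define $\theta_f(n)\in\mathbb R/\mathbb Z$ by $f(n+1)=e(\theta_f(n))f(n)$. Thus $|f(n+1)-f(n)|=2\sin(\pi\|\theta_f(n)\|)$.

**Previous results.** Klurman and Mangerel [KM, Theorem 1.1] proved that $\liminf\|\theta_f(n)\|=0$ for every completely multiplicative $f$. They also gave necessary conditions for this to fail when $f$ is only multiplicative [KM, Theorem 1.3]. The first theorem was extended to other linear forms by Donoso, Le, Moreira and Sun [DLMS] and by Charamaras, Mountakis and Tsinas [CMT]. The latter showed that $\{n:\|\theta_f(n)\|<\delta\}$ has positive upper logarithmic density. Tardy [Tar] and Leung [Le] have further qualitative extensions.

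The strongest result on small gaps known to me is due to Leung and Táfula [LT]. They prove positive lower natural density, also for several functions at once and for measure-preserving actions of $(\mathbb N,\times)$. Their clique construction gives a density bound of inverse tower type in $1/\delta$. Using Heath-Brown's special sets [HB] instead gives $\exp(-\delta^{-O(1)})$. I know of no result giving the true order of magnitude.

**New results.** We determine the minimal logarithmic density exactly, for every $\delta$. Put
$$\mathcal L_{x,\omega}\,g(n)=\sum_{x/\omega<n\le x}\frac{g(n)}n\Big/\sum_{x/\omega<n\le x}\frac1n .$$

**Theorem 1.** *Let $0<\delta\le1$, $k=\lfloor1/\delta\rfloor$ and $\varepsilon>0$. If $x\ge\omega\ge\omega_0(\delta,\varepsilon)$, then every completely multiplicative $f:\mathbb N\to\mathbb T$ satisfies*
$$\mathcal L_{x,\omega}\,\mathbf 1_{\|\theta_f(n)\|<\delta}\ \ge\ \frac1{2^k-1}-\varepsilon .$$

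The constant is best possible for every $\delta$. Indeed, for $f(n)=e(v_2(n)/k)$ we have $\|\theta_f(n)\|<\delta$ exactly when $k\mid v_2(n(n+1))$, and this set has density $\sum_{j\ge1}2^{-jk}=1/(2^k-1)$.

The same example is asymptotically extremal among all multiplicative systems.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $K\ge2$ and $x\ge\omega\ge\omega_0(K)$. For every measure-preserving action $(T_n)$ of $(\mathbb N,\times)$ on a probability space, and every set $A$ with $\mu(A)\ge1/K$,*
$$\mathcal L_{x,\omega}\,\mu(T_n^{-1}A\cap T_{n+1}^{-1}A)\ \ge\ 2^{-K-CK^{2/3}\log K}.$$

For $T_nz=z+v_2(n)$ on $\mathbb Z/K\mathbb Z$ and $A=\{0\}$, the average tends to $1/(K(2^K-1))$.

Apply Theorem 2 to rotations of $(\mathbb R/\mathbb Z)^r$, with $A=[0,1/k)^r$ and $K=k^r$. For any completely multiplicative $f_1,\dots,f_r:\mathbb N\to\mathbb T$, the set where $\max_j\|\theta_{f_j}(n)\|<1/k$ then has lower logarithmic density at least $2^{-(1+o(1))K}$ as $K\to\infty$. The functions $f_j(n)=e(v_2(n)/k^j)$ give density exactly $1/(2^K-1)$.

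We also replace the necessary conditions of [KM, Theorem 1.3] by a necessary and sufficient one. Write
$$\mathbb D(f,g;x)^2=\sum_{p\le x}\frac{1-\operatorname{Re}f(p)\overline{g(p)}}p .$$
Call $g$ *pretentious* if $\mathbb D(g,\chi n^{it};\infty)<\infty$ for some Dirichlet character $\chi$ and real $t$.

Suppose $F:\mathbb N\to\mathbb T$ is multiplicative and $\mathbb D(F,\chi;\infty)<\infty$, where $\chi$ has modulus $q$. Factor $\chi=\prod_p\chi_p$ into characters of prime power modulus, with $\chi_p=1$ for $p\nmid q$. Define
$$F_p(p^au)=F(p^a)\,\chi_p(u)\prod_{p'\ne p}\overline{\chi_{p'}(p^a)}\qquad(p\nmid u),\tag{1}$$
so that $F=\prod_pF_p$. Let $\Sigma(F)$ be the closure of the set of all sums $\sum_{p\le y}\theta_{F_p}(n_p)$ with $y\ge2q$ and $n_p\in\mathbb N$.

**Theorem 3.** *Let $f:\mathbb N\to\mathbb T$ be multiplicative. If no positive power of $f$ is pretentious, every point of $\mathbb R/\mathbb Z$ is a limit point of $\theta_f$. Otherwise let $m\ge1$ be least with $\mathbb D(f^m,\chi n^{it};\infty)<\infty$ for some $\chi,t$, and put $F(n)=f(n)^mn^{-it}$. Then the set of limit points of $\theta_f$ is $\{z:mz\in\Sigma(F)\}$.*

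*In particular, $\liminf|f(n+1)-f(n)|>0$ if and only if the second case holds and $0\notin\Sigma(F)$.*

Since $\omega$ may be held fixed, Theorems 1 and 2 imply positive lower natural density. I obtain the sharp constant for natural density only in the following case. It is the only result here that uses the recent preprint [OA].

**Corollary 4.** *If $f:\mathbb N\to\mathbb T$ is completely multiplicative and some positive power of $f$ is pretentious, then $\{n:\|\theta_f(n)\|<\delta\}$ has lower natural density at least $1/(2^{\lfloor1/\delta\rfloor}-1)$. In particular, if $f^k=1$, then $f(n)=f(n+1)$ on a set of natural density at least $1/(2^k-1)$.*

The main new ingredients are two extremal inequalities, Propositions 9 and 11. The rest of the paper reduces the theorems to them.

## 2. Preliminaries

We use the following known results.

**(A)** (Tao [Tao, Theorem 1.3].) For each $\varepsilon>0$ there is $A$ such that the following holds. Let $x\ge\omega\ge A$ and let $g:\mathbb N\to\mathbb T$ be multiplicative. Suppose $\mathbb D(g,\chi n^{it};x)^2\ge A$ for all $\chi$ of modulus at most $A$ and all $|t|\le Ax$. Then $|\mathcal L_{x,\omega}\,g(n+1)\overline{g(n)}|\le\varepsilon$.

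**(B)** (Matomäki and Radziwiłł [MR, Theorem 1.7 and Corollary 1.10].) Let $g$ be multiplicative with $|g|\le1$, and let $t$ minimise $\mathbb D(g,n^{it};X)$ over $|t|\le X$. If $H\ge H_0(\varepsilon)$ and $X\ge X_0(\varepsilon,H)$, then the mean over integers $n\in[X,2X]$ of
$$\Big|\frac1H\sum_{h\le H}g(n+h)-\frac1H\int_n^{n+H}u^{it}\,du\cdot\frac1X\sum_{X<l\le2X}g(l)l^{-it}\Big|$$
is at most $\varepsilon$. The second term may be omitted if the minimum is large enough in terms of $\varepsilon$.

**(C)** Let $\chi$ be fixed and $x\to\infty$. If $|t|\le x^{O(1)}$ and $\mathbb D(\chi,n^{it};x)=O(1)$, then $\chi$ is principal and $t=O(1/\log x)$. This is a standard consequence of the Vinogradov–Korobov bound for $L(1+1/\log x+it,\chi)$.

**Limit averages.** We prove Theorems 1 and 2 by contradiction, from a sequence of counterexamples indexed by $i$ with $\omega_i\to\infty$. Fix a nonprincipal ultrafilter on the indices. Limits, $O(1)$ and $o(1)$ in $i$ refer to this ultrafilter, and we usually suppress $i$. Write $\mathcal L=\lim_i\mathcal L_{x_i,\omega_i}$. For random sequences, $\mathcal L$ includes the expectation. For uniformly bounded $g$ and fixed $d$,
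$$\mathcal L\,g(n+1)=\mathcal L\,g(n),\qquad \mathcal L\,g(dn)=d\,\mathcal L\,\mathbf 1_{d\mid n}\,g(n).\tag{2}$$
We write $\operatorname{av}$ for the average over a finite set, or the Cesàro average over an infinite set of positive integers.

The next lemma is a form of Tao's entropy decrement argument [Tao], as developed in [TT] and [FH]. We include a proof because our sequences vary with $i$.

**Lemma 5.** *Let $a,b$ be uniformly bounded, possibly random, complex sequences, and fix $q\ge1$. Suppose $\mathcal L\,a(pn)b(pn+p)=\mathcal L\,a(n)b(n+1)$ for all primes $p\equiv1\pmod q$. Let $\mathcal N_y=\{h\ge1:h\equiv1\ (\mathrm{mod}\ q),\ (h,y!)=1\}$. Then*
$$\mathcal L\,a(n)b(n+1)=\lim_{y\to\infty}\operatorname{av}_{h\in\mathcal N_y}\mathcal L\,a(n)b(n+h).$$

*Proof.* By Herglotz's theorem and polarisation, $\mathcal L\,a(n)b(n+h)=\int e(hz)\,d\sigma(z)$ for a complex measure $\sigma$. Let $P_j$ be the set of primes $p\equiv1\pmod q$ in $(2^{j-1},2^j]$. For every $z$,
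$$\lim_j\operatorname{av}_{p\in P_j}e(pz)=\lim_y\operatorname{av}_{h\in\mathcal N_y}e(hz).$$
This follows from Vinogradov's theorem for irrational $z$, and from the prime number theorem in progressions for rational $z$. By dominated convergence, the hypothesis and (2), it suffices to prove
$$\liminf_j\big|\operatorname{av}_{p\in P_j}\mathcal L\,(p\mathbf 1_{p\mid n}-1)a(n)b(n+p)\big|=0.\tag{3}$$
Rounding $a,b$ to an $\varepsilon$-grid changes this quantity by $O(\varepsilon)$. We may therefore assume that $\xi=(a,b)$ takes values in a fixed finite set.

Under $\mathcal L$, consider the random variables $U_j=(\xi(n+h))_{1\le h\le2^{j+1}}$ and $V_j=(n\bmod p)_{p\in P_j}$. The $V_j$ are uniform and independent. Let $I_j$ be the mutual information of $U_j$ and $V_j$, and put $u_j=2^{-j}\mathbf H(U_j\mid V_1,\dots,V_{j-1})$, where $\mathbf H$ is entropy. Shift invariance, subadditivity and the independence of the $V_j$ give
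$$u_{j+1}\le2^{-j}\mathbf H(U_j\mid V_1,\dots,V_j)\le u_j-2^{-j}I_j.$$
Hence $\sum_j2^{-j}I_j<\infty$. Since $|P_j|\asymp_q2^j/j$, we get $\liminf I_j/|P_j|=0$.

The average in (3) is $\mathcal LZ_j$, where
$$Z_j=\operatorname{av}_{p\in P_j}\operatorname{av}_{h\le2^j}(p\mathbf 1_{p\mid n+h}-1)a(n+h)b(n+h+p)$$
is a function of $(U_j,V_j)$. For a fixed value of $U_j$ and uniform $V_j$, it is an average of $|P_j|$ independent, uniformly bounded variables of mean zero. Hoeffding's lemma and the variational inequality for relative entropy give $|\mathcal LZ_j|\ll(I_j/|P_j|)^{1/2}$. This proves (3). ∎

We also need the usual local approximation of pretentious functions (compare [Kl]).

**Lemma 6.** *Let $F$ and $F_p$ be as in (1). Each $\theta_{F_p}$ extends to a locally constant function on $\mathbb Z_p\setminus\{0,-1\}$, and*
$$\lim_{y\to\infty}\ \sup_X\ \operatorname{av}_{n\le X}\Big\|\theta_F(n)-\sum_{p\le y}\theta_{F_p}(n)\Big\|^2=0.$$

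*Proof.* The first claim is clear from (1). For $y\ge q$ write $\prod_{p>y}F_p=e(w)$, with $w$ additive and $|w(p^a)|\le\frac12$. Since $\mathbb D(F,\chi;\infty)<\infty$, we have $\sum w(p^a)^2/p^a\to0$ as $y\to\infty$. The Turán–Kubilius inequality bounds the mean square of $w(n+1)-w(n)$ by a constant times this sum. ∎

## 3. The extremal inequality on the circle

Let $\Gamma_p=\mathbb Q_p^\times/(1+p\mathbb Z_p)=\mathbb Z\times\mathbb F_p^\times$. If $n$ is Haar distributed in $\mathbb Z_p$, the law of $(n+1)/n$ is invariant under multiplication by $1+p\mathbb Z_p$. Its image in $\Gamma_p$ is
$$\nu_p(0,1)=0,\qquad\nu_p(d,u)=p^{-1-|d|}\quad\text{for }(d,u)\ne(0,1).\tag{4}$$
Both statements follow by treating separately the cases $p\mid n$, $p\mid n+1$ and $p\nmid n(n+1)$.

A *local variable* $X_p$ is a random variable whose law is the image of $\nu_p$ under a homomorphism $\varphi_p:\Gamma_p\to\mathbb R/\mathbb Z$. It is symmetric. Put $\beta_p=\varphi_p(1,1)$, and let $m_p\mid p-1$ be the order of $\varphi_p(\{0\}\times\mathbb F_p^\times)$.

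Let $\mathcal D$ be the class of mixtures of laws of $W-W'$, where $W,W'$ are independent and identically distributed in $\mathbb R/\mathbb Z$. This class is closed under independent sums and under multiplication by integers.

Write $I_k=\{z:\|z\|\le1/(k+1)\}$ and $c_k=1/(2^k-1)$. Call a symmetric closed set $E\subset\mathbb R/\mathbb Z$ *$j$-unavoidable* if, among any $j+1$ points (not necessarily distinct), some two have their difference in $E$. Thus $I_k$ is $k$-unavoidable. We also note:
$$\text{if }\kappa=\lfloor k/m\rfloor\ge1\text{ and }mz\in I_\kappa,\text{ then }z+\tfrac1m\mathbb Z\text{ meets }I_k.\tag{5}$$
This holds because $m(\kappa+1)\ge k+1$.

**Lemma 7.** *If $E$ is $j$-unavoidable, $V$ has law in $\mathcal D$, and $B>1$, then for all $\alpha$,*
$$\sum_{d\ge1}B^{-d}\,\mathbb P(d\alpha+V\in E)\ge\frac1{B^j-1}.$$

*Proof.* We may assume $V=W-W'$. Take independent copies $W_1,\dots,W_\ell$ of $W$, and join $a,b\in\{1,\dots,\ell\}$ if $(a\alpha+W_a)-(b\alpha+W_b)\in E$. This graph has no independent set of size $j+1$. By Turán's theorem, it has at least as many edges as the graph joining indices congruent modulo $j$. Taking expectations,
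$$\sum_{d<\ell}(\ell-d)\,\mathbb P(d\alpha+V\in E)\ge\sum_{d<\ell}(\ell-d)\mathbf 1_{j\mid d}.$$
Multiply by $B^{-\ell}$ and sum over $\ell$. The lemma follows because $\sum_{\ell>d}(\ell-d)B^{-\ell}$ is a constant multiple of $B^{-d}$. ∎

**Lemma 8.** *Let $p$ be odd and $m=m_p<p-1$, and put $\rho=(p+1-m)/p>\frac12$. The law of $X_p$ dominates $\rho$ times the law of an independent sum $V+U$, where $V$ has law in $\mathcal D$ and $U$ is uniform on $\frac1m\mathbb Z/\mathbb Z$. In particular, if $m_p=1$, then the law of $X_p$ lies in $\mathcal D$.*

*Proof.* Let $\tau_c$ be the measure on $\mathbb Z$ with mass $c$ at $0$ and mass $p^{-|d|}$ at each $d\ne0$. Every point of $\frac1m\mathbb Z/\mathbb Z$ has at least $(p-1)/m-1$ preimages $(0,u)$ with $u\ne1$. So the law of $X_p$ dominates the convolution of the law of $U$ with the image of $(1-1/p)\tau_c$ under $d\mapsto d\beta_p$, where $c=1-m/(p-1)\ge\frac12$. This measure has total mass $\rho$.

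Let $W$ be the independent sum of a geometric variable of ratio $1/p$ and a uniform element of $\{0,1\}$. Convolving $p^{-|d|}$ with $(1,2,1)$ shows that the law of $W-W'$ is proportional to $\tau_{2/(p+1)}$. Since $c\ge2/(p+1)$, the normalisation of $\tau_c$ is a mixture of this law and the point mass at $0$. ∎

**Proposition 9.** *Let $Z=V+\sum_pX_p$ be an independent sum, over finitely many odd primes, where $V$ has law in $\mathcal D$. Let $k\ge1$ and $\alpha\in\mathbb R/\mathbb Z$, and suppose $B=2$ or $B\ge10$. Then*
$$S:=\sum_{d\ge1}B^{-d}\,\mathbb P(d\alpha+Z\in I_k)\ge\frac1{B^k-1}.$$
*In particular, $\mathbb P(X_2+Z\in I_k)\ge c_k$ for every independent local variable $X_2$.*

*Proof.* The last statement is the case $B=2$, $\alpha=\beta_2$, by (4) and symmetry.

We use induction on $k$. The case $k=1$ is trivial, so let $k\ge2$. If every $m_p=1$, apply Lemmas 8 and 7. Otherwise let $p$ be the largest prime with $m_p>1$. Put $m=m_p$, $\kappa=\lfloor k/m\rfloor<k$ and $Z'=Z-X_p$. Note that $mZ'$ has the same form as $Z$.

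**Case 1: $\kappa\le1$.** We show that $\mathbb P(z+X_p\in I_k)\ge c_k$ for every $z$. This gives $S\ge c_k/(B-1)\ge1/(B^k-1)$.

Every coset of $\frac1m\mathbb Z/\mathbb Z$ has at least $r=\lfloor2m/(k+1)\rfloor\ge1$ points in $I_k$. Adding mass $1/p$ at the identity makes $\nu_p$ invariant under $\mathbb F_p^\times$. Since $p\ge m+1$ and $r\le m$,
$$\mathbb P(z+X_p\in I_k)\ge\frac rm\Big(1+\frac1p\Big)-\frac1p\ge\frac{r-1}m+\frac{r+1}{m(m+1)}.$$
Using $2m<(r+1)(k+1)$, we bound the right side as follows.

- If $r=1$, then $m\le k$, and it is at least $2/(k(k+1))\ge c_k$.
- If $r=2$ and $k=2$, then $m\le4$, and it is at least $2/5>c_2$.
- If $r=2$ and $k\ge3$, it is at least $2/(3k+3)\ge c_k$.
- If $r\ge3$, it is at least $1/(k+1)\ge c_k$.

**Case 2: $\kappa\ge2$ and $m<p-1$.** Lemma 8, (5) and the induction hypothesis give $S\ge1/(2m(B^\kappa-1))$. This suffices, because
$$\frac{B^k-1}{B^\kappa-1}\ge B^{(m-1)\kappa}\ge4^{m-1}\ge2m.$$

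**Case 3: $\kappa\ge2$, $m=p-1$ and $(p,B)\ne(3,2)$.** In the $d$-th term of $S$, keep only the elements $(\pm d,u)$ of $\Gamma_p$. We apply (4), (5) and the induction hypothesis with base $Bp\ge10$:
$$S\ge\frac1p\sum_\pm\sum_{d\ge1}(Bp)^{-d}\,\mathbb P\big(dm(\alpha\pm\beta_p)+mZ'\in I_\kappa\big)\ge\frac{2}{p\,((Bp)^\kappa-1)}.$$
Since $k\ge(p-1)\kappa$, it is enough that $p/2\le(B^{p-2}/p)^\kappa$. As $\kappa\ge2$, this follows from $p^3\le2B^{2p-4}$. That inequality holds for $p\ge5$, $B\ge2$, and for $p=3$, $B\ge10$.

**Case 4: $\kappa\ge2$, $p=3$, $m=2$ and $B=2$.** By the choice of $p$ and Lemma 8, $Z'$ has law in $\mathcal D$. Put $\alpha'=2\alpha$, $\beta=2\beta_3$ and $V'=2Z'$. By (4) and (5), $S\ge S'/3$, where
$$S'=\sum_{d\ge1}2^{-d}\,\mathbb E\,h(d\alpha'+V'),\qquad h(z)=\sum_{l\ne0}3^{-|l|}\mathbf 1_{z+l\beta\in I_\kappa}.$$
It suffices to prove
$$S'\ge\frac3{4^\kappa-1}.\tag{6}$$

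*Suppose $\kappa=2$.* Give the triples $(1,1,-2)$, $(1,2,-3)$, $(1,3,-4)$ the masses $\frac9{16},\frac3{16},\frac3{16}$, and symmetrise over permutations and a global sign. This is a measure on triples $(d_1,d_2,d_3)$ of total mass $\frac{15}{16}$, with each marginal at most $2^{-1-|d|}$. Similarly, symmetrising $(1,1,-2)$ with mass $\frac23$ gives a measure on triples $(l_1,l_2,l_3)$ with each marginal at most $3^{-|l|}$.

We may assume $V'=W-W'$. Take independent copies $W_1,W_2,W_3$ of $W$. The three quantities $d_a\alpha'+l_a\beta+W_a-W_{a+1}$, with $a$ taken modulo $3$, sum to zero. They are therefore the differences of three points, so one of them lies in $I_2$. Integrating and using symmetry gives $3S'\ge\frac{15}{16}\cdot\frac23$. Hence $S'\ge\frac5{24}>\frac15$, which is (6).

*Suppose $\kappa\ge3$.* Let $q\ge1$ be least with $q\beta\in I_\kappa$. Then $q\le\kappa$.

If $q=\kappa$, apply $\kappa$-unavoidability to $-z$ together with $\kappa$ consecutive multiples of $\beta$. Every block of $\kappa$ consecutive integers then contains an $l$ with $z+l\beta\in I_\kappa$. So for all $z$ we have $h(z)\ge2/(3^\kappa-1)\ge3/(4^\kappa-1)$, and (6) follows.

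If $q<\kappa$, put $j=\lfloor\kappa/q\rfloor$ and
$$A=\bigcup_{0\le l<q}\Big(\Big[0,\frac1{\kappa+1}\Big]+l\beta\Big).$$
These arcs are disjoint, so $A$ has measure $q/(\kappa+1)\ge1/(j+1)$. As $A$ is closed and the circle is connected, no $j+1$ translates of $A$ are pairwise disjoint. Thus $A-A$ is $j$-unavoidable.

If $z\in A-A$, then $z+l\beta\in I_\kappa$ for some $|l|<q$. If this holds with $l=0$, then one of $z\pm q\beta$ also lies in $I_\kappa$. Hence $h\ge3^{-q}$ on $A-A$, and Lemma 7 gives $S'\ge3^{-q}/(2^j-1)$. It remains to check that $3^{q+1}(2^j-1)\le4^\kappa-1$.

- If $q=1$, this says $9\le2^\kappa+1$.
- If $j=1$, it follows from $3^{q+1}\le3^\kappa$.
- If $q,j\ge2$, it follows from $3^{q+1}2^j\le4^{q+j}\le4^\kappa$. ∎

## 4. Proof of Theorem 1

We may assume $k\ge2$. Take a sequence of counterexamples with $\omega\to\infty$.

We can arrange that $\omega\le\sqrt x$. To do so, discard the integers $n\le\log\omega$, which have relative weight $o(1)$. Cut the rest into windows whose common ratio tends to infinity and is at most $\log\omega$. Keep the window with the smallest average. The condition $\omega\le\sqrt x$ is inherited by subwindows.

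Let $\lambda$ be the weak limit of the laws of $\theta_f(n)$, so that
$$\hat\lambda(j):=\int e(jz)\,d\lambda(z)=\mathcal L\,f(n+1)^j\overline{f(n)}^{\,j}.$$
Since $\delta>1/(k+1)$, we reach a contradiction once we show that $\lambda(I_k)\ge c_k$.

Because $f$ varies with $i$, large primes can contribute even in the pretentious case. The next lemma shows that their contribution is independent of that of the small primes.

**Lemma 10.** *Let $R=R_i:\mathbb N\to\mathbb T$ be completely multiplicative, with $R(p)\to1$ for each fixed $p$ and $\mathbb D(R,1;x)=O(1)$. Put $M_R(X)=\frac1X\sum_{X<l\le2X}R(l)$. For every fixed periodic $\psi$,*
$$\mathcal L\,\psi(n)R(n+1)\overline{R(n)}=(\operatorname{av}\psi)\,\mathcal L\,|M_R(n)|^2.$$

*Proof.* The following statements are uniform for $x^{1/3}\le X\le x^2$. By (C), the minimiser in (B) for $R$ is $O(1/\log X)$. So the averages of $R$ of length $H$ in $[X,2X]$ equal $M_R(X)$, up to a mean error that tends to zero as $i\to\infty$ and then $H\to\infty$.

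Comparing overlapping intervals gives $M_R(X')=M_R(X)+o(1)$ for $X\le X'\le3X/2$, and hence whenever $X'\asymp X$. If $\chi$ is nonprincipal, then (B) and (C) show that the short averages of $R\chi$ vanish in the same sense.

The functions $\mathbf 1_{d\mid n}\chi(n/d)$, with $\chi$ primitive (possibly of modulus $1$), span the periodic functions. Also $R(dn)=R(n)+o(1)$ for fixed $d$. Therefore every periodic $\psi'$ satisfies
$$\lim_{H\to\infty}\mathcal L\,\Big|\operatorname{av}_{h\le H}\psi'(n+h)R(n+h)-(\operatorname{av}\psi')M_R(n)\Big|=0.\tag{7}$$

Apply Lemma 5 with $a=\psi\overline R$, $b=R$, and $q$ a period of $\psi$. Split $n$ into classes modulo $q\cdot y!$ and use (7) to average $R(n+h)$ over $h\in\mathcal N_y$. This gives
$$\mathcal L\,\psi(n)R(n+1)\overline{R(n)}=\mathcal L\,\psi(n)\overline{R(n)}M_R(n).$$
On the right, replace $n$ by $n+h$ and average over $h\le H$. Since $M_R(n+h)=M_R(n)+o(1)$, a second use of (7) finishes the proof. ∎

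**Step 1: the non-pretentious powers.** Let $J$ be the set of $j\in\mathbb Z$ such that $\mathbb D(f^j,\chi n^{it};x)=O(1)$ for some fixed $\chi$ and some $t=t_i$ with $|t|\le x^{O(1)}$. By the triangle inequality, $J$ is a subgroup. It does not change when we pass to a subwindow. By (A), $\hat\lambda(j)=0$ for $j\notin J$.

If $J=\{0\}$, then $\lambda$ is Lebesgue measure and $\lambda(I_k)=2/(k+1)\ge c_k$. So let $J=m\mathbb Z$ with $m\ge1$, and let $\chi,t$ correspond to $j=m$. By (C), every frequency corresponding to $j=lm$ equals $lt+o(1)$.

**Step 2: removing $n^{it}$.** The range $|t|/\log\omega<n\le|t|\log\omega$ has relative weight $o(1)$. So $\lambda$ is a convex combination of the limit laws on the subwindows below and above this range. We ignore either subwindow if its limiting weight is zero.

The top endpoint of the lower subwindow is $o(|t|)$. By Step 1, (A) applies there to every $f^j$ with $j\ne0$, so its limit law is Lebesgue measure. We may therefore restrict to the upper subwindow.

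There $|t|/n=o(1)$. Hence $g(n)=f(n)^mn^{-it}$ satisfies $\theta_g=m\theta_f+o(1)$, and $\mathbb D(g,\chi;x)=O(1)$.

**Step 3: the limit law.** Define a completely multiplicative $F$ by $F(p)=\lim_ig_i(p)$. Then $\mathbb D(F,\chi;\infty)<\infty$. Every fixed power of $R=g/F$ satisfies the hypotheses of Lemma 10.

Each $F_p$ in (1) extends to a continuous character $e(\varphi_p)$ of $\mathbb Q_p^\times$, and $\theta_{F_p}(n)=\varphi_p((n+1)/n)$. By Lemma 6, $e(j\theta_F)$ can be approximated in mean by periodic functions. Lemma 10 and the Chinese remainder theorem now give
$$\hat\lambda(mj)=\mathcal L\,|M_{R^j}(n)|^2\cdot\lim_{y\to\infty}\prod_{p\le y}\int_{\mathbb Z_p}e\Big(j\varphi_p\Big(\frac{n+1}n\Big)\Big)\,dn.\tag{8}$$

The first factor is the $j$-th Fourier coefficient of a weak limit of laws in $\mathcal D$. To see this, choose $n$ from the window, choose $l,l'$ independently and uniformly in $(n,2n]$, and define $V$ by $e(V)=R(l)/R(l')$.

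The integral at $p$ in (8) vanishes unless $j\varphi_p$ is trivial on $1+p\mathbb Z_p$. The groups $\varphi_p(1+p\mathbb Z_p)$ are finite, and almost all are trivial. Let $m_1$ be the least common multiple of their orders, and put $m'=mm_1$.

Then $\hat\lambda$ is supported on $m'\mathbb Z$, so $\lambda$ is invariant under translation by $1/m'$. Each $m_1\varphi_p$ factors through $\Gamma_p$. By (8), the image $\lambda'$ of $\lambda$ under multiplication by $m'$ is a weak limit of laws of variables $X_2+Z$ as in Proposition 9. Since $I_\kappa$ is closed, $\lambda'(I_\kappa)\ge c_\kappa$ for every $\kappa\ge1$.

**Step 4: conclusion.** If $m'\le k$, put $\kappa=\lfloor k/m'\rfloor$. Then (5) gives $\lambda(I_k)\ge c_\kappa/m'\ge c_k$.

If $m'>k$, every coset of $\frac1{m'}\mathbb Z/\mathbb Z$ has at least $\lfloor2m'/(k+1)\rfloor\ge m'/(k+1)$ points in $I_k$. So $\lambda(I_k)\ge1/(k+1)\ge c_k$. ∎

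## 5. Proof of Theorem 2

After enlarging $C$, we may assume that $K$ is large. Put $s=\lceil K^{2/3}\rceil$ and let $\mathcal P$ be the set of primes $p\le s^2$. For an integer $y>s^2$ set
$$\Gamma=\prod_{p\in\mathcal P}\Gamma_p,\qquad\nu=\bigotimes_{p\in\mathcal P}\nu_p,\qquad Y_*=\prod_{s^2<p\le y}\mathbb Z/p\mathbb Z.$$
We write $\Gamma$ additively.

For functions $g,g'$ on a product $\prod_jY_j$ of finite sets, let $\langle g,g'\rangle$ be the average of $g(z)g'(z')$ over pairs $z,z'$ that differ in every coordinate. Let $g=\sum_Sg_S$ be the orthogonal decomposition in which $g_S$ depends only on the coordinates in $S$ and has mean zero in each of them. Then
$$\langle g,g'\rangle=\sum_S\operatorname{av}(g_Sg'_S)\prod_{j\in S}\frac{-1}{|Y_j|-1}.\tag{9}$$

**Proposition 11.** *Let $\Phi:\Gamma\times Y_*\to[0,1]$ be a random function whose law is invariant under translation by $\Gamma$, with $\mathbb E\,\Phi\ge1/K$ at every point. Then, uniformly in $y$,*
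$$\mathcal E:=\sum_{\gamma\in\Gamma}\nu(\gamma)\,\mathbb E\,\langle\Phi(0,\cdot),\Phi(\gamma,\cdot)\rangle\ge2^{-K}e^{-O(s\log s)}.$$

If $\mathcal E$ is small, we show that $\Phi$ concentrates on pieces of coordinate hyperplanes, and then that these pieces lie far apart. The first step is in the spirit of the Fourier analysis of independent sets in graph products in [ADFS].

*Proof.* For $p\in\mathcal P$ put $\ell_p=\lceil s/(p-1)\rceil$ and $\Lambda_p=\{0,\dots,\ell_p-1\}\times\mathbb F_p^\times$, so that $|\Lambda_p|\ge s$. By (4), the difference of a uniformly random pair of distinct elements of $\Lambda_p$ has law at most $C_p\nu_p$, where $C_p=p^{\ell_p}/(|\Lambda_p|-1)\ge1$. For $p>s$ we have $C_p=p/(p-2)$. Mertens' estimates give
$$\prod_{p\in\mathcal P}C_p\le e^{O(s\log s)}.\tag{10}$$
Let $Y=\prod_{p\in\mathcal P}\Lambda_p\times Y_*$. By stationarity, $\mathbb E\langle\Phi|_Y,\Phi|_Y\rangle\le e^{O(s\log s)}\mathcal E$.

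For $p\in\mathcal P$ and $a\in\Gamma_p$, the *plate* $(p,a)$ is the set obtained from $Y$ by replacing the factor $\Lambda_p$ with $\{a\}$. Call it *heavy* if the mean of $\Phi$ on it exceeds $\eta=4/s$. The probability $\pi_p$ of this event does not depend on $a$.

**Step 1: heavy plates carry almost all the mass.** Let $g$ be $\Phi|_Y$, set equal to zero on all heavy plates, and let $\beta=\operatorname{av}g$. Then $\mathbb E\beta\ge1/K-\sum_p\pi_p$.

The mean of $g$ on each plate in $Y$ is at most $\eta$. Hence $\beta\le\eta$ and $|g_{\{p\}}|\le\eta$ for $p\in\mathcal P$. Put $G=\sum_{p\in\mathcal P}g_{\{p\}}$ and $w=\operatorname{av}G^2=\operatorname{av}(gG)$.

By independence and the inequality $e^u\le1+u+u^2$ for $|u|\le\frac12$, we have $\operatorname{av}e^{G/(2\eta)}\le e^{w/(4\eta^2)}$. If $\beta>0$, Jensen's inequality for the probability density $g/\beta$ gives
$$\frac w{2\eta\beta}\le\frac w{4\eta^2}+\log\frac1\beta.$$
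Since $\beta\le\eta$, this yields $w\le4\eta\beta\log(1/\beta)$.

In (9) with $g'=g$, every negative coefficient other than those with $S=\{p\}\subset\mathcal P$ has absolute value at most $s^{-2}$. Therefore
$$\langle g,g\rangle\ge\beta^2-\frac{4\eta\beta\log(1/\beta)}{s-1}-\frac\beta{s^2}.$$
Treating the case $\beta\le s^{-2}$ trivially, we deduce that $\beta\le O(s^{-2}\log s)+\langle g,g\rangle^{1/2}$. Taking expectations,
$$\frac1K\le\sum_{p\in\mathcal P}\pi_p+O\Big(\frac{\log s}{s^2}\Big)+\big(e^{O(s\log s)}\mathcal E\big)^{1/2}.\tag{11}$$

**Step 2: heavy plates are far apart.** Let $K\le N\le2K$ and
$$S_p=\Big\{(d,u)\in\Gamma_p:|d|\le\Big\lceil\frac N{2(p-1)}\Big\rceil\Big\}.$$
Then $N\le|S_p|\ll s^2$. We claim that for distinct $(p,a)$ and $(p',a')$, with $a\in S_p$ and $a'\in S_{p'}$,
$$\mathbb P(\text{both plates are heavy})\le2^Ne^{O(s\log s)}\mathcal E.\tag{12}$$

Define $g,g'$ on the product of the factors of $Y$ other than those at $p,p'$, as follows. If $p=p'$, they are the restrictions of $\Phi$ to the two plates. If $p\ne p'$, list these two coordinates first and put
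$$g(z)=\operatorname{av}_{b\in\Lambda_{p'}}\mathbf 1_{b\ne a'}\,\Phi(a,b,z),\qquad g'(z)=\operatorname{av}_{b\in\Lambda_p}\mathbf 1_{b\ne a}\,\Phi(b,a',z).$$
If both plates are heavy, then the means $\beta,\beta'$ of $g,g'$ are at least $3/s$. In that case (9) gives
$$\langle g,g'\rangle\ge\beta\beta'-\frac{\sqrt{\beta\beta'}}{s-1}\ge s^{-2}.$$

On the other hand, every pair of points contributing to $\langle g,g'\rangle$ differs in all coordinates. We bound the $\nu$-mass of the differences at $p$ and $p'$ from below, using $p^{1/(p-1)}\le2$ and $p\le s^2$. If $p=p'$, then $\nu_p(a'-a)\ge2^{-N}p^{-3}$. If $p\ne p'$, each of the two differences has mass at least $2^{-N/2}e^{-O(s)}$.

Using (10) for the other coordinates, we obtain $\mathbb E\langle g,g'\rangle\le2^Ne^{O(s\log s)}\mathcal E$. Markov's inequality gives (12).

There are $O(s^4)$ plates $(p,a)$ with $a\in S_p$. Bonferroni's inequality and (12) therefore give
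$$N\sum_p\pi_p\le\sum_p|S_p|\pi_p\le1+2^Ne^{O(s\log s)}\mathcal E.\tag{13}$$

**Step 3: conclusion.** By (11) and (13), there is an absolute constant $C_0\ge1$ with
$$\frac1K-\frac1N\le C_0\frac{\log s}{s^2}+2^Ne^{C_0s\log s}\mathcal E+\big(e^{C_0s\log s}\mathcal E\big)^{1/2}.$$
Take $N=K+4C_0s\log s$, which is at most $2K$ for large $K$. Since $K^2\le s^3$, the left side is at least $2C_0s^{-2}\log s$. So one of the last two terms is $\gg s^{-2}$, and the proposition follows. ∎

*Proof of Theorem 2.* Take a sequence of counterexamples with $\omega\to\infty$. Let $a(n)=\mathbf 1_A\circ T_n$, viewed as a random sequence, and put $c=\mathcal L\,a(n)a(n+1)$. It suffices to show that $c\ge2^{-K}e^{-O(s\log s)}$.

For every $b\in\mathbb N$, measure preservation lets us apply Lemma 5, with $q=1$, to two copies of the sequence $a(bn)$. Together with (2), this gives
$$c=\lim_{y\to\infty}\operatorname{av}_{h\in\mathcal N_y}b\,\mathcal L\,\mathbf 1_{b\mid n}\,a(n)a(n+bh).\tag{14}$$

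Under $\mathcal L$, the pair $((a(n+h))_{h\ge0},n)$ has a shift-invariant law on $\{0,1\}^{\mathbb N_0}\times\widehat{\mathbb Z}$. For a residue class $\mathcal C$, let $\Phi(\mathcal C)$ be the Cesàro average of $a(n+h)$ over those $h$ with $n+h\in\mathcal C$. By the ergodic theorem it exists almost surely, is shift invariant, and has expectation $\lim_i\mu(A)\ge1/K$. For classes $\mathcal C,\mathcal C'$ with moduli $Q,Q'$, the same theorem gives
$$\operatorname{av}_{h\ge1}\mathcal L\,(a\mathbf 1_{\mathcal C})(n)\,(a\mathbf 1_{\mathcal C'})(n+h)=\frac{\mathbb E\,\Phi(\mathcal C)\Phi(\mathcal C')}{QQ'}.\tag{15}$$

Fix $L$ and let $\mathcal V=\prod_{p\in\mathcal P}(\{0,\dots,L-1\}\times\mathbb F_p^\times)\subset\Gamma$. For $v=(d_p,u_p)_p\in\mathcal V$ and $r\in Y_*$, consider the residue class
$$n\equiv p^{d_p}u_p\pmod{p^{d_p+1}}\quad(p\in\mathcal P),\qquad n\equiv r_p\pmod p\quad(s^2<p\le y).$$
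These classes are pairwise disjoint. Write $\Phi(v,r)$ for the corresponding value of $\Phi$.

Suppose that $(v,r)$ and $(v',r')$ differ in every coordinate, and put $b=b(v,v')=\prod_{p\in\mathcal P}p^{\min(d_p,d'_p)}$. If $n<n'$ lie in the two classes, then $b\mid n$ and $n'-n\in b\mathcal N_y$. The set $b\mathcal N_y$ has density $\rho/b$, where $\rho=\prod_{p\le y}(1-1/p)$. The moduli $Q,Q'$ of the two classes satisfy
$$\frac{b^2}{\rho\,QQ'}=\frac{\nu(v'-v)}{\prod_{p\in\mathcal P}(p-1)}\prod_{s^2<p\le y}\frac1{p(p-1)}.$$
So (14), (15) and nonnegativity give, for each possible $b$,
$$c+o_{y\to\infty}(1)\ge\frac1{\prod_{p\in\mathcal P}(p-1)}\sum_{b(v,v')=b}\nu(v'-v)\,\mathbb E\langle\Phi(v,\cdot),\Phi(v',\cdot)\rangle.$$
Averaging over the $L^{|\mathcal P|}$ values of $b$, we get
$$c+o_{y\to\infty}(1)\ge\frac1{|\mathcal V|}\sum_{v,v'\in\mathcal V}\nu(v'-v)\,\mathbb E\langle\Phi(v,\cdot),\Phi(v',\cdot)\rangle.\tag{16}$$

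Extend $\Phi$ to $\Gamma\times Y_*$ with period $L$ in each $d_p$, and translate it by an independent uniform element of $\mathcal V$. The result satisfies the hypotheses of Proposition 11. Its value of $\mathcal E$ exceeds the right side of (16) by at most the probability that $v+\gamma\notin\mathcal V$, where $v$ is uniform in $\mathcal V$ and $\gamma$ has law $\nu$. This probability is $O_s(1/L)$. Let $y\to\infty$ and then $L\to\infty$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Suppose first that no positive power of $f$ is pretentious. We use an argument of Elliott (compare [KM, Lemma 2.3]).

Assume that for some integer $A$ and all large $x$, the distance hypothesis in (A) fails for one of $f,\dots,f^A$. Then $g=f^{(A!)^2}$ satisfies $\mathbb D(g,n^{it_x};x)=O(1)$ for some $t_x=O(x)$. By (C), $t_{x^2}-t_x=O(1/\log x)$. Along $x=2^{2^l}$ we therefore have $t_x=t+O(1/\log x)$ for a fixed $t$. This makes $g$ pretentious, a contradiction.

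So by (A) there is a sequence of scales along which all nonzero Fourier coefficients of the logarithmic law of $\theta_f$ tend to zero. Every point is then a limit point of $\theta_f$.

Now let $m,\chi,t,F$ be as in the theorem. We claim that for $m\nmid j$, every fixed $\chi'$ and every $A$,
$$\inf_{|t'|\le Ax}\mathbb D(f^j,\chi'n^{it'};x)\to\infty\qquad(x\to\infty).\tag{17}$$
Otherwise the distance is bounded along a sequence of pairs $(x,t')$, and (C) gives $mt'-jt=O(1/\log x)$. Then $\mathbb D(f^j,\chi'n^{ijt/m};\infty)<\infty$. So $f^{\gcd(j,m)}$ is pretentious, contrary to the choice of $m$.

By Lemma 6, $\theta_F$ has a limiting distribution $\lambda_F$ in natural density. It is the law of the series $\sum_p\theta_{F_p}(n_p)$, with independent Haar distributed $n_p\in\mathbb Z_p$, which converges in probability.

Each value $\theta_{F_p}(n)$, $n\in\mathbb N$, occurs with positive probability, and $\theta_{F_p}(1)=0$ for $p\nmid2q$. We can therefore extend any finite sum in the definition of $\Sigma(F)$ by zeros, until the remaining tail of the series is small with positive probability. This shows that $\Sigma(F)\subset\operatorname{supp}\lambda_F$. Conversely, every $\theta_F(n)$ lies in $\Sigma(F)$. So $\operatorname{supp}\lambda_F=\Sigma(F)$.

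We have $m\theta_f(n)=\theta_F(n)+o(1)$. Hence every limit point of $\theta_f$ lies in $\{z:mz\in\Sigma(F)\}$. By (17) and (A), $\theta_f$ has a logarithmic limit law $\lambda$ that is invariant under translation by $1/m$, and whose image under multiplication by $m$ is $\lambda_F$. Its support is exactly $\{z:mz\in\Sigma(F)\}$, and every point of the support is a limit point. ∎

*Proof of Corollary 4.* The binary corrected Elliott theorem of [OA] states that $\frac1x\sum_{n\le x}g(n+1)\overline{g(n)}\to0$ for every multiplicative $g$ with $|g|\le1$ such that $\inf_{|t|\le x}\mathbb D(g,\chi n^{it};x)\to\infty$ for each fixed $\chi$. By (17) it applies to $f^j$ whenever $m\nmid j$. So the law $\lambda$ in the last proof is also the limit law of $\theta_f$ in natural density.

Let $k=\lfloor1/\delta\rfloor$ and choose $\delta'\in(1/(k+1),\delta)$. Theorem 1 gives $\lambda(\{\|z\|\le\delta'\})\ge c_k$, which proves the first claim. The second follows by taking $\delta=1/k$. ∎
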